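\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\tq}{{\theta_1}}
\newcommand{\tw}{{\theta_2}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vp}{\varphi}
\newcommand{\bL}{\bar\Lambda}

\begin{document}

\title[Cauchy bi-orthogonal polynomials and lattices for all parameters]{Two-parameter Cauchy bi-orthogonal polynomials and integrable lattices: the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $\tq,\tw>0$ for which the two-parameter Cauchy two-matrix model is governed by an integrable lattice. For all rational exponents we give an explicit closed lattice with a Lax pair, solve it by matrix integrals, and show that Gram determinants give all its non-degenerate solutions. If either exponent is irrational, no lattice with finitely many fields per site generates the partition functions. Moreover, for every pair of measures, the bi-orthogonal polynomials satisfy a banded spectral problem if and only if both exponents are rational. All spectral parameters and the exact minimal length of the recurrences are found.
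\end{abstract}

\maketitle

\section{Introduction}
Cauchy bi-orthogonal polynomials and the Cauchy two-matrix model \cite{BGS09,BGS10} have their origin in the inverse problem for Degasperis--Procesi peakons \cite{LS}. The polynomials obey a four-term recurrence relation, and when the two measures coincide this relation is the spectral problem of the C-Toda lattice \cite{CHL,LL,LY}. Forrester and Li \cite{FL} deformed the model by an exponent $\theta$. Chang, Li, Tsujimoto and Yu \cite{CLTY} then introduced the two-parameter model, whose eigenvalue measure is
\begin{align*}
\frac{\Delta_n(x)\Delta_n(x^\tq)\Delta_n(y)\Delta_n(y^\tw)}{\prod_{i,j=1}^n(x_i+y_j)}\prod_{j=1}^nd\mu_1(x_j)\,d\mu_2(y_j),\qquad \Delta_n(x)=\prod_{i<j}(x_j-x_i).
\end{align*}
For $\theta_i=1/k_i$ with positive integers $k_i$, they found a recurrence with $k_1+k_2+2$ terms, together with implicit compatibility conditions for the deformation $d\mu_i\mapsto e^{tx}d\mu_i$. Their main theorem \cite[Theorem 3.5]{CLTY} solves an explicit lattice by matrix integrals in the case $\tq=\tw=1$.

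The model makes sense for all $\tq,\tw>0$, and this article treats the whole range. For rational exponents, let $l$ be the least positive integer for which
\begin{align}\label{K}
K_1=l/\tq,\qquad K_2=l/\tw
\end{align}
are integers. The case $\theta_i=1/k_i$ is $l=1$, $K_i=k_i$. Our results are the following.
\begin{enumerate}
\item For all rational exponents, the explicit lattice \eqref{lat}, with $K_1+K_2+2l$ fields per site, has a Lax pair and is solved by matrix integrals (Theorem \ref{main}). Its general non-degenerate solution is given in Theorem \ref{general}.
\item If either exponent is irrational, no lattice with finitely many fields and finite forward range generates the partition functions, whether integrable or not (Theorem \ref{nogo}).
\item For every admissible pair of measures, a banded spectral problem exists exactly when both exponents are rational, and its spectral parameter must be a rational function of $x^l$ (Theorem \ref{class}). The shortest recurrence has exactly $K_1+K_2+l+1$ terms (Proposition \ref{short}). In particular, the recurrence of \cite{CLTY} is optimal.
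\end{enumerate}

Several ingredients come from earlier work. Recurrences at rational $\theta$ for the Muttalib--Borodin ensemble were derived by Claeys and Romano \cite{CR}. We use the factorisation of moment matrices of Adler and van Moerbeke \cite{AvM}, and a rank $l$ version of the rank one shift condition of \cite{BGS10,LY}. The resulting constraint on the Lax operators has the form that defines the generalised bigraded Toda hierarchy of Liu, Yan, Wang and Cheng \cite{LYWC}. For $l=1$ our lattice is a combination of two flows of that hierarchy. For $l>1$ the deformation is not by powers of $x^\tq$ and $y^\tw$. It is a flow of squared eigenfunction type \cite{CH}, and we close it with finitely many fields.

Section \ref{pol} classifies the spectral problems. Section \ref{is} constructs and solves the lattice, gives two examples, and treats irrational exponents. Section \ref{end} lists what is left open.

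\section{The bi-orthogonal polynomials and their spectral problems}\label{pol}
\subsection{Orthogonality and Chebyshev spaces}
Let $\tq,\tw>0$. Throughout, $\mu_1,\mu_2$ are \emph{admissible}: they are positive measures on $\R_+=(0,\infty)$ with infinite supports and finite moments, and $\iint(x+y)^{-1}d\mu_1d\mu_2<\infty$. Put $z=x^\tq$ and
\begin{align*}
\langle f,g\rangle=\iint\frac{f(x)g(y)}{x+y}\,d\mu_1(x)d\mu_2(y),\qquad m_{ij}=\langle x^{i\tq},y^{j\tw}\rangle\quad(i,j\ge0).
\end{align*}
For $|r-s|\le1$ define the matrix integrals
\begin{align*}
Z_{r,s}[f]=\frac1{r!\,s!}\int_{\R_+^{r+s}}f\,\frac{\Delta_r(x)\Delta_r(x^\tq)\Delta_s(y)\Delta_s(y^\tw)}{\prod_{i=1}^r\prod_{j=1}^s(x_i+y_j)}\prod_{i=1}^rd\mu_1(x_i)\prod_{j=1}^sd\mu_2(y_j).
\end{align*}
Andr\'eief's identity and the Cauchy determinant give $\tau_n:=\det(m_{ij})_{i,j=0}^{n-1}=Z_{n,n}[1]>0$, with $\tau_0=1$. Hence there are unique monic polynomials $P_n\in\R[z]$ and $Q_n\in\R[y^\tw]$ of degree $n$ with
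\begin{align*}
\langle P_n,Q_k\rangle=h_n\delta_{nk},\qquad h_n=\tau_{n+1}/\tau_n .
\end{align*}

An $N$-dimensional space of continuous functions on $\R_+$ is a \emph{Chebyshev space} if its non-zero elements have at most $N-1$ zeros. By Descartes' rule, $N$ distinct real powers span such a space, and so do $N$ distinct real exponentials. We use the following classical fact (see \cite{Karlin}).
\begin{quote}
(C) If $\{f_i\}$ and $\{g_j\}$ are bases of Chebyshev spaces of the same dimension, $\mu$ is a positive measure with infinite support, and all $f_ig_j$ are integrable, then $\det(\int f_ig_j\,d\mu)\neq0$.
\end{quote}
Indeed, this determinant is the integral of $\det(f_i(x_j))\det(g_i(x_j))$ over the connected set $x_1<\dots<x_N$, on which the integrand never vanishes.

For a finite linear combination $\vp$ of non-negative real powers of $y$, put
\begin{align*}
F_\vp(x)=\int\frac{\vp(y)}{x+y}\,d\mu_2(y).
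\end{align*}
Let $\cQ_N$ be the span of the $y^{j\tw}$ with $0\le j<N$, let $W_N=\{F_\vp:\vp\in\cQ_N\}$, and write $\cQ=\bigcup\cQ_N$, $W=\bigcup W_N$. Then $f\in\R[z]$ lies in the span of $P_n,P_{n+1},\dots$ if and only if it is orthogonal to $W_n$ with respect to $\mu_1$. For $\rho\in\R[x]$ we have
\begin{align}\label{mult}
\rho(x)F_\vp(x)=F_{\rho(-y)\vp}(x)+\int\frac{\rho(x)-\rho(-y)}{x+y}\vp(y)\,d\mu_2(y),
\end{align}
and the last term is a polynomial of degree less than $\deg\rho$. Expanding $1/(x+y)$ gives, for every $i\geq0$,
\begin{align}\label{inf}
F_\vp(x)=\sum_{j=0}^i(-1)^jx^{-j-1}\int y^j\vp\,d\mu_2+O(x^{-i-2}),\qquad x\to\infty .
\end{align}
We write $\R[x]_{<k}$ for the polynomials of degree less than $k$.

\begin{lemma}\label{zeros}
Let $\vp$ be a combination of $N$ non-negative powers of $y$ and let $\rho\in\R[x]_{<k}$, not both zero. Then $\rho+F_\vp$ has at most $N+k-1$ zeros in $\R_+$. As $x\to\infty$, it is asymptotic to a non-zero multiple of an integer power of $x$.
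\end{lemma}
\begin{proof}
We may assume $\vp\ne0$. Since $k!(x+y)^{-k-1}=\int_0^\infty e^{-sx}e^{-sy}s^kds$, fact (C) shows that the functions $y\mapsto(x_i+y)^{-k-1}$, for distinct $x_1,\dots,x_N>0$, span a Chebyshev space. By (C) again, $\int\vp(y)(x+y)^{-k-1}d\mu_2$ cannot vanish at $N$ points. This function is a non-zero multiple of the $k$-th derivative of $\rho+F_\vp$, so Rolle's theorem gives the first claim. The second follows from \eqref{inf}, because by (C) one of the first $N$ moments of $\vp\,d\mu_2$ is non-zero.
\end{proof}

\subsection{The shortest recurrence relations for rational parameters}
Here $\tq,\tw$ are rational, $l,K_1,K_2$ are as in \eqref{K}, and $\zeta=x^l=z^{K_1}$. Let $\pi_1,\pi_2\in\R[\zeta]$ be coprime, and let $\nu\ge1$ be the larger of their degrees in $\zeta$.

\begin{lemma}\label{sum}
If $n\ge\nu(K_2+l)$, then $\pi_1W_n+\pi_2W_n=W_{n+\nu K_2}\oplus\R[x]_{<\nu l}$.
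\end{lemma}
\begin{proof}
Let $\check\pi_i\in\cQ$ be obtained from $\pi_i$ by substituting $x=-y$. The inclusion $\subset$ follows from \eqref{mult}, and the sum on the right is direct by Lemma \ref{zeros}.

For $\vp\in\cQ_{\nu l}$ we have $\check\pi_i\vp\in\cQ_n$, and \eqref{mult} gives
\begin{align*}
\pi_1F_{\check\pi_2\vp}-\pi_2F_{\check\pi_1\vp}=\int\frac{\pi_1\check\pi_2-\pi_2\check\pi_1}{x+y}\,\vp\,d\mu_2=\sum_{a,b<\nu l}c_{ab}\,x^a\int(-y)^b\vp\,d\mu_2 .
\end{align*}
Here $(c_{ab})$ is the B\'ezout matrix of $\pi_1,\pi_2$ as polynomials in $x$, which is non-singular because they are coprime. By (C), the $\nu l$ moments on the right can be prescribed freely. So $\pi_1W_n+\pi_2W_n$ contains $\R[x]_{<\nu l}$.

The map $(\vp_1,\vp_2)\mapsto\check\pi_1\vp_1+\check\pi_2\vp_2$ from $\cQ_n^2$ to $\cQ_{n+\nu K_2}$ has kernel $\{(\check\pi_2\vp,-\check\pi_1\vp):\vp\in\cQ_{n-\nu K_2}\}$, and is therefore onto. By \eqref{mult}, $\pi_1W_n+\pi_2W_n$ contains $W_{n+\nu K_2}$ as well.
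\end{proof}

\begin{proposition}\label{short}
Let $\lambda=\pi_1/\pi_2$ and $n\ge\nu(K_2+l)$. There is a non-zero $f$ such that both $f$ and $\lambda f$ lie in the span of $P_n,\dots,P_{n+r}$ if and only if
\begin{align*}
r\ge\nu(K_1+K_2+l).
\end{align*}
In the case of equality, $f$ is unique up to a scalar and has degree $n+\nu(K_2+l)+\deg_z\pi_2$ in $z$.
\end{proposition}
\begin{proof}
By coprimality, $f=\pi_2g$ and $\lambda f=\pi_1g$ with $g\in\R[z]$. The conditions say that $\deg_zg\le n+r-\nu K_1$ and that $g$ is orthogonal to $\pi_1W_n+\pi_2W_n$. By Lemmas \ref{zeros} and \ref{sum}, this is a Chebyshev space of dimension $D=n+\nu(K_2+l)$. By (C), no non-zero $g$ of degree less than $D$ is orthogonal to it, and exactly one monic $g$ of degree $D$ is.
\end{proof}

Take $\lambda=x^l$ and replace $n$ by $n-K_2$. Then $f=g$ is orthogonal to $W_n\oplus\R[x]_{<l}$, and for $n\ge2K_2+l$ we obtain
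\begin{align}\label{rec}
x^l\Big(P_{n+l}+\sum_{j=0}^{l-1}a_{n,j}P_{n+j}\Big)=\sum_{j=n-K_2}^{n+l+K_1}\eta_{n,j}P_j .
\end{align}
The $a_{n,j}$ are fixed by requiring the bracket to be orthogonal to $1,x,\dots,x^{l-1}$ with respect to $\mu_1$. For $l=1$ this is \cite[Proposition 2.1]{CLTY}.

\subsection{Classification of the spectral problems}
Now let $\tq,\tw>0$ be arbitrary. A non-constant function $\lambda$ is a \emph{spectral parameter} if there are integers $n_0\ge s\ge0$ and real coefficients such that
\begin{align}\label{sp}
\lambda\sum_{j=n-s}^na_{n,j}P_j=\sum_{j=n-s}^{n+s}b_{n,j}P_j,\qquad a_{n,n}=1,\qquad\text{for all }n\ge n_0 .
\end{align}
Such a $\lambda$ is necessarily a rational function of $z$.

\begin{theorem}\label{class}
Let $\mu_1,\mu_2$ be any admissible measures. A spectral parameter exists if and only if $\tq$ and $\tw$ are rational. In that case the spectral parameters are exactly the non-constant rational functions of $x^l$.
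\end{theorem}
\begin{proof}
Proposition \ref{short} shows that these functions are spectral parameters. Conversely, let \eqref{sp} hold with $\lambda=\pi_1/\pi_2$, where $\pi_1,\pi_2\in\R[z]$ are coprime. Dimensions are over $\R$ unless another field is named.

\emph{Step 1: $W$ is almost invariant under $\lambda$.} Let $\mathcal D$ be the algebraic dual of $\R[z]$, viewed as an $\R[z]$-module, and put $\cV=\R(z)\otimes_{\R[z]}\mathcal D$. A function $w$ with $\R[z]w\subset L^1(\mu_1)$ defines the functional $f\mapsto\int fw\,d\mu_1$, and so an element of $\cV$.

If $w$ is continuous with finitely many zeros, this element is non-zero. Indeed, for $0\ne\pi\in\R[z]$ choose $f\in\R[z]$ whose zeros are simple and are the sign changes of $\pi w$. Then $\int f\pi w\,d\mu_1\neq0$, so $w$ is not a torsion element of $\mathcal D$. By Lemma \ref{zeros} we may thus regard the functions $\rho+F_\vp$ as elements of $\cV$, and such an element determines $\rho$ and $\vp$.

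The two sums in \eqref{sp} equal $\pi_2g_n$ and $\pi_1g_n$, where $g_n\in\R[z]$ has degree $n-\deg\pi_2$. Put $c=s+n_0$. The $g_n$ with $n\ge N+c$ are orthogonal to $\pi_1W_N+\pi_2W_N$, and they span a subspace of $\R[z]$ of codimension at most $N+c$. So the image of $\pi_1W_N+\pi_2W_N$ in $\mathcal D$ has dimension at most $N+c$. Therefore, in $\cV$,
\begin{align}\label{almost}
\dim(W_N+\lambda W_N)/W_N\le c\qquad\text{for all }N .
\end{align}

\emph{Step 2: $W$ spans a space of dimension at most $c$ over $\R(z)$.} Write $\lambda W_N\subset W_N+E$ with $\dim E\le c$. By induction, $\lambda^kW_N\subset W_N+E+\dots+\lambda^{k-1}E$, so $\sum_{j\le k}\lambda^jW_N$ has dimension at most $N+ck$. If $W_N$ contained $c+1$ elements independent over $\R(z)$, this dimension would be at least $(c+1)(k+1)$. That is impossible for large $k$.

\emph{Step 3: $\tq$ is rational.} Choose an integer $M$ with $M\tw\ge c+2$. By (C), for each $i=0,\dots,c$ there is $\vp_i\in y^{M\tw}\cQ_{2c+2}$ such that, for integers $-c-1\le k\le c$,
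\begin{align*}
\int y^k\vp_i\,d\mu_2=\delta_{k,i}+\delta_{k,-i-1}.
\end{align*}
By \eqref{inf}, $F_{\vp_i}\sim(-1)^ix^{-i-1}$ as $x\to\infty$. Expand $1/(x+y)$ in powers of $x$ up to order $i$. The remainder is at most $x^{i+1}y^{-i-2}$ in absolute value, so $F_{\vp_i}\sim(-1)^ix^i$ as $x\to0$.

Suppose that $\tq$ is irrational, and let $w=\sum_i\rho_i(z)F_{\vp_i}$ with polynomials $\rho_i$ not all zero. The cosets $k+\tq\mathbb Z$, $k\in\mathbb Z$, are disjoint. Hence a single summand dominates at $0$, and a single summand dominates at $\infty$. As $w$ is real analytic, it has finitely many zeros, and so $w\ne0$ in $\cV$. This contradicts Step 2.

\emph{Step 4: $\tw$ is rational.} The field $\R(z)$ is now a finite extension of $\R(x^{l_1})$, where $l_1$ is the numerator of $\tq$. By Step 2 there is a non-trivial relation $\sum_j\rho_j(x)F_{y^{j\tw}}=0$ with $\rho_j\in\R[x^{l_1}]$. By \eqref{mult} and Step 1, $\sum_j\rho_j(-y)y^{j\tw}=0$. This is impossible for irrational $\tw$.

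\emph{Step 5: $\lambda\in\R(\zeta)$.} Consider
\begin{align*}
\cF=\{\kappa\in\R(z):\ \sup\nolimits_N\dim(W_N+\kappa W_N)/W_N<\infty\}.
\end{align*}
If $\kappa W_N\subset W_N+E$ and $\kappa'W_N\subset W_N+E'$, then $(\kappa+\kappa')W_N\subset W_N+E+E'$ and $\kappa\kappa'W_N\subset W_N+E+\kappa E'$. Also $W_N+\kappa^{-1}W_N$ and $W_N+\kappa W_N$ have the same dimension. So $\cF$ is a field. It contains $\R$, it contains $\lambda$ by \eqref{almost}, and it contains $\zeta=z^{K_1}$ by Lemma \ref{sum}.

Let $d=[\R(z):\cF]$. The minimal polynomial of $z$ over $\cF$ divides $t^{K_1}-\zeta$, so its constant term is $\pm z^d$. Hence $\cF=\R(z^d)$ and $d$ divides $K_1$. Put $\eta=z^d$ and $e=K_1/d$, so that $\zeta=\eta^e$. We show that $e$ divides both $K_2$ and $K_2+l$. Then $l/e$ is an integer with the property that defines $l$, so $e=1$ and the theorem follows. We use the following consequence of Lemma \ref{sum}:
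\begin{align}\label{Wk}
W+\zeta^kW=W\oplus\R[x]_{<kl},\qquad k\ge1 .
\end{align}

For subspaces $U,U'$ that both have finite codimension in $U+U'$, put
\begin{align*}
[U:U']=\dim(U+U')/U'-\dim(U+U')/U .
\end{align*}
This is the usual relative dimension of commensurable subspaces (cf.\ \cite{Tate}). It can be computed in any space containing both with finite codimension, so it is additive. Since $\eta^{\pm1}\in\cF$, the number $[W:\eta W]$ is defined, and $[W:\zeta W]=e[W:\eta W]$. By \eqref{mult}, the projection $W\oplus\R[x]_{<l}\to W$ maps $\zeta W$ injectively onto $\{F_\vp:\vp\in y^l\cQ\}$, which has codimension $K_2$ in $W$. Hence $[W:\zeta W]=(K_2+l)-l=K_2$, and $e$ divides $K_2$.

Let $\cW$ be the span of $W$ over $\R(\zeta)$. The powers $y^{j\tw}$, $0\le j<K_2$, form a basis of $\cQ$ over $\R[y^l]$. By \eqref{mult}, \eqref{Wk} and Step 1, the corresponding $F_{y^{j\tw}}$ together with $1,x,\dots,x^{l-1}$ form a basis of $\cW$. So $\cW$ has dimension $K_2+l$ over $\R(\zeta)$.

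The space $W'=W\cap\eta^{-1}W$ has finite codimension $c'$ in $W$. Take $k>2c'$ and $0\ne w\in W$. The vectors $w,\zeta w,\dots,\zeta^kw$ are independent and lie in the space \eqref{Wk}, in which $W'+\zeta^kW'$ has codimension at most $2c'$. Hence $\rho(\zeta)w\in W'+\zeta^kW'$ for some polynomial $\rho\ne0$, and so $\eta w\in\cW$. Thus $\cW$ is a vector space over $\R(\eta)$, which has degree $e$ over $\R(\zeta)$. Therefore $e$ divides $K_2+l$.
\end{proof}

The corresponding statements for $Q_n$ follow by exchanging $(x,\tq,\mu_1)$ and $(y,\tw,\mu_2)$.

\section{Time evolution and the integrable lattices}\label{is}
Replace $d\mu_i(x)$ by $e^{tx}d\mu_i(x)$, where $t$ ranges over an interval $(-\infty,t_*)$ on which these measures are admissible. A dot denotes $\p_t$. Let $\alpha$ be the column vector with entries $\alpha_i=\int x^{i\tq}d\mu_1$, and $\beta$ the row vector with entries $\beta_j=\int y^{j\tw}d\mu_2$. Then $\dot m=\alpha\beta$.

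All matrices are indexed by the non-negative integers. We write $M_-$ for the strictly lower triangular part of $M$, $M_+=M-M_-$, $\Lambda=(\delta_{i+1,j})$ and $\bL=\Lambda^\top$. Every matrix product below involves only finite sums.

Let $m$ be any smooth matrix with non-vanishing leading principal minors $\tau_n$ and with $\dot m=\alpha\beta$. There is a unique factorisation $SmT=I$ with $S$ lower unitriangular and $T$ upper triangular, and $1/T_{nn}=h_n=\tau_{n+1}/\tau_n$. Put
\begin{align}\label{pq}
p^a=S\,\p_t^a\alpha,\qquad q^a=(\p_t^a\beta)\,T,\qquad p=p^0,\quad q=q^0,\quad \Pi=pq,
\end{align}
where the superscript $a$ is an index. Differentiating $SmT=I$ gives $\dot SS^{-1}+\Pi+T^{-1}\dot T=0$, that is,
\begin{align}\label{ST}
\dot S=-\Pi_-S,\qquad\dot T=-T\Pi_+,\qquad\text{and in particular}\quad\dot h_n=h_np_nq_n .
\end{align}
For the moment matrix, the rows of $S$ are the coefficients of the $P_n$, and the columns of $T$ are those of the $Q_n/h_n$. Define $\chi_a(x|y)$ by
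\begin{align*}
\sum_{a\ge0}\chi_a(x|y)u^a=\frac{\prod_j(1+uy_j)}{\prod_i(1-ux_i)} .
\end{align*}

\begin{lemma}\label{pqint}
For the moment matrix with arbitrary $\tq,\tw>0$,
\begin{align}\label{pqZ}
p^a_n=\frac{Z_{n+1,n}[\chi_a(x|y)]}{\tau_n},\qquad q^a_n=\frac{Z_{n,n+1}[\chi_a(y|x)]}{\tau_{n+1}} .
\end{align}
In particular, $p_n$ and $q_n$ are positive.
\end{lemma}
\begin{proof}
We have $\tau_np_n^a=\det(m_{i0},\dots,m_{i,n-1},\p_t^a\alpha_i)_{i=0}^n$. By Andr\'eief's identity in $x$ and then in $y$, this is $1/((n+1)!\,n!)$ times the integral of $\Delta_{n+1}(x^\tq)\Delta_n(y^\tw)$ multiplied by
\begin{align*}
\det\Big(\frac1{x_i+y_1},\dots,\frac1{x_i+y_n},x_i^a\Big)_{i=1}^{n+1}=\frac{\Delta_{n+1}(x)\Delta_n(y)}{\prod_{i,j}(x_i+y_j)}\,\chi_a(x|y).
\end{align*}
To obtain this evaluation, put $y_{n+1}=-1/u$ in the Cauchy determinant of order $n+1$ and compare coefficients of $u^{a+1}$. The formula for $q^a_n$ follows by symmetry.
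\end{proof}

\subsection{The lattice for rational parameters and its Lax pair}
Let $\tq,\tw$ be rational. The unknowns of the lattice are column vectors $p^0,\dots,p^{l-1}$, row vectors $q^0,\dots,q^{l-1}$, and a band matrix $H$ with
\begin{align*}
H_{n,n+K_1}=1,\qquad H_{nk}=0\ \text{ unless }-K_2\le k-n\le K_1 .
\end{align*}
Keep the abbreviations $p=p^0$, $q=q^0$, $\Pi=pq$, and set
\begin{gather*}
R=\sum_{a+b=l-1}(-1)^bp^aq^b,\qquad X=H+R_-,\qquad Y=H-R_+,\\
p^l=Xp,\qquad q^l=(-1)^lqY .
\end{gather*}
The lattice is the system
\begin{subequations}\label{lat}
\begin{align}
\dot p^a&=p^{a+1}-\Pi_-p^a,\qquad\dot q^a=q^{a+1}-q^a\Pi_+\qquad(0\le a<l),\label{lat1}\\
\dot H&=[H,\Pi_-]_++[\Pi_+,H]_- .\label{lat2}
\end{align}
\end{subequations}
In components, \eqref{lat2} reads
\begin{align*}
\dot H_{nk}=\begin{cases}
q_k\sum_{j>k}H_{nj}p_j-p_n\sum_{j<n}q_jH_{jk},&k\ge n,\\[2pt]
p_n\sum_{j\ge n}q_jH_{jk}-q_k\sum_{j\le k}H_{nj}p_j,&k<n .
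\end{cases}
\end{align*}
The right-hand side vanishes for $k-n\ge K_1$ and for $n-k>K_2$. So \eqref{lat} is a closed polynomial system, free of constraints, for $K_1+K_2+2l$ fields per site. The only non-local terms are the partial sums $\sigma_n^{ba}=\sum_{j<n}q^b_jp^a_j$ in \eqref{lat1}. For $l=1$ they cancel, and \eqref{lat1} becomes
\begin{align*}
\dot p=Hp,\qquad\dot q=-qH .
\end{align*}

\begin{proposition}\label{lax}
Suppose that \eqref{lat1} holds. Then \eqref{lat2} is equivalent to each of the Lax equations
\begin{align*}
\dot X=[X,\Pi_-],\qquad\dot Y=[\Pi_+,Y].
\end{align*}
The first is the compatibility condition of $X\psi=\zeta\psi$ and $\dot\psi=-\Pi_-\psi$.
\end{proposition}
\begin{proof}
By \eqref{lat1} and telescoping,
\begin{align*}
\dot R=p^lq-(-1)^lpq^l-\Pi_-R-R\Pi_+=X\Pi-\Pi Y-\Pi_-R-R\Pi_+ .
\end{align*}
Substituting $R=X-Y$ and $\Pi=\Pi_-+\Pi_+$ gives $\dot X-[X,\Pi_-]=\dot Y-[\Pi_+,Y]$. Call this matrix $\mathcal E$. Since $X-H$ is strictly lower triangular, the first expression gives $\mathcal E_+=\dot H_+-[H,\Pi_-]_+$. Since $Y-H$ is upper triangular, the second gives $\mathcal E_-=\dot H_--[\Pi_+,H]_-$. So \eqref{lat2} is equivalent to $\mathcal E=0$.
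\end{proof}

\subsection{Gram determinants and matrix integrals}
Call smooth $m,\alpha,\beta$ on an interval \emph{Gram data} if the leading principal minors of $m$ never vanish and
\begin{gather}
\dot m=\alpha\beta,\qquad\p_t^l\alpha=\Lambda^{K_1}\alpha,\qquad\p_t^l\beta=\beta\bL^{K_2},\label{G1}\\
\Lambda^{K_1}m-(-1)^lm\bL^{K_2}=\sum_{a+b=l-1}(-1)^b\,\p_t^a\alpha\;\p_t^b\beta .\label{G2}
\end{gather}
Given \eqref{G1}, the two sides of \eqref{G2} have the same derivative. So, apart from the condition on the minors, Gram data are freely parametrised by the functions $\alpha_0,\dots,\alpha_{K_1-1}$, $\beta_0,\dots,\beta_{K_2-1}$ and by the first $K_1$ rows of $m$ at one instant.

\begin{theorem}\label{general}
For any Gram data, the vectors \eqref{pq} and the matrix
\begin{align*}
H=(S\Lambda^{K_1}S^{-1})_++(-1)^l(T^{-1}\bL^{K_2}T)_-
\end{align*}
solve \eqref{lat}, and $H_{n+K_2,n}=(-1)^lh_{n+K_2}/h_n\neq0$. Conversely, every smooth solution of \eqref{lat} whose entries $H_{n+K_2,n}$ are all non-zero at some time $t_0$ arises in this way.
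\end{theorem}
\begin{proof}
Given Gram data, $H$ has the required band form and the stated lowest diagonal. Multiplying \eqref{G2} by $S$ on the left and by $T$ on the right gives $S\Lambda^{K_1}S^{-1}-(-1)^lT^{-1}\bL^{K_2}T=R$. Hence
\begin{align}\label{XY}
X=S\Lambda^{K_1}S^{-1},\qquad Y=(-1)^lT^{-1}\bL^{K_2}T .
\end{align}
By \eqref{G1}, $S\,\p_t^l\alpha=Xp$ and $(\p_t^l\beta)T=(-1)^lqY$, so \eqref{pq} also holds for $a=l$. Now \eqref{ST} gives \eqref{lat1} and $\dot X=[X,\Pi_-]$, and Proposition \ref{lax} gives \eqref{lat2}.

Conversely, take a solution. At $t_0$, let the first $K_1$ rows of $S$ be those of $I$. As $X_{n,n+K_1}=1$, row $n$ of the equation $XS=S\Lambda^{K_1}$ determines row $n+K_1$ of $S$ from the earlier rows, and the resulting $S$ is lower unitriangular. Likewise, let the first $K_2$ columns of $T$ be those of $I$. As $Y_{n+K_2,n}\ne0$, the equation $TY=(-1)^l\bL^{K_2}T$ determines an invertible upper triangular $T$ column by column. So \eqref{XY} holds at $t_0$.

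Extend $S$ and $T$ to all times by $\dot S=-\Pi_-S$ and $\dot T=-T\Pi_+$, which are finite linear systems on each leading block. By Proposition \ref{lax}, $S^{-1}XS$ and $TYT^{-1}$ are constant, so \eqref{XY} persists. Put
\begin{align*}
m=S^{-1}T^{-1},\qquad\alpha=S^{-1}p,\qquad\beta=qT^{-1}.
\end{align*}
The leading principal minors of $m$ do not vanish, and $\dot m=S^{-1}\Pi T^{-1}=\alpha\beta$. By \eqref{lat1}, $\p_t^a\alpha=S^{-1}p^a$ and $\p_t^a\beta=q^aT^{-1}$ for $0\le a\le l$. The case $a=l$ completes \eqref{G1}. Finally, $X-Y=R$ becomes \eqref{G2}.
\end{proof}

Write $\E_n[f]=Z_{n,n}[f]/\tau_n$, and let $\mathsf e_i$ and $\mathsf h_j$ be the elementary and complete symmetric polynomials.

\begin{theorem}\label{main}
For all positive rational $\tq,\tw$ and all admissible measures, the lattice \eqref{lat} is solved by the matrix integrals \eqref{pqZ} together with
\begin{align*}
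H_{nk}&=\sum_{i+j=K_1+n-k}(-1)^i\,\E_n[\mathsf e_i(x^\tq)]\;\E_{k+1}[\mathsf h_j(x^\tq)],&&k\ge n,\\
H_{nk}&=(-1)^l\frac{h_n}{h_k}\sum_{i+j=K_2+k-n}(-1)^i\,\E_k[\mathsf e_i(y^\tw)]\;\E_{n+1}[\mathsf h_j(y^\tw)],&&k<n,
\end{align*}
where $i,j\ge0$. The wave function is $\psi=(P_0,P_1,\dots)^\top$ with $\zeta=x^l$, and $\p_t\log(\tau_{n+1}/\tau_n)=p_nq_n$.
\end{theorem}
\begin{proof}
The moments satisfy \eqref{G1} by \eqref{K}. They satisfy \eqref{G2} because
\begin{align*}
x^l-(-y)^l=(x+y)\sum_{a+b=l-1}x^a(-y)^b .
\end{align*}
So Theorem \ref{general} applies. The last two claims follow from \eqref{XY} and \eqref{ST}, and it remains to compute $H$.

By Andr\'eief's identity, the minor of $m$ with rows $i_1<\dots<i_n$ and columns $0,\dots,n-1$ is $Z_{n,n}$ applied to the Schur polynomial $\det(x_j^{i_k\tq})/\Delta_n(x^\tq)$. The rows $\{0,\dots,n\}\setminus\{n-i\}$ give $\mathsf e_i$, and the rows $0,\dots,n-2,n-1+j$ give $\mathsf h_j$. Cramer's rule then yields
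\begin{align*}
S_{n,n-i}=(-1)^i\E_n[\mathsf e_i(x^\tq)],\qquad(S^{-1})_{k+j,k}=\frac{\langle z^{k+j},Q_k\rangle}{h_k}=\E_{k+1}[\mathsf h_j(x^\tq)].
\end{align*}
Substituting in $X=S\Lambda^{K_1}S^{-1}$ gives the first sum, for all $n$ and $k$. It is the coefficient of $P_k$ in $x^lP_n$. By symmetry, the second sum is the coefficient of $Q_n$ in $y^lQ_k$, which equals $\langle P_n,y^lQ_k\rangle/h_n$. Since $Y_{nk}=(-1)^l\langle P_n,y^lQ_k\rangle/h_k$, the second formula follows.
\end{proof}

\subsection{Two examples}
Let $\tq=\tw=l$, so that $K_1=K_2=1$. Write $H_{nn}=B_n$ and $H_{n,n-1}=(-1)^lA_n$, so that $A_n=\tau_{n+1}\tau_{n-1}/\tau_n^2$ for the solution in Theorem \ref{main}. Fields with index $-1$ are zero. Equation \eqref{lat2} becomes
\begin{align}\label{AB}
\dot A_n=A_n(p_nq_n-p_{n-1}q_{n-1}),\qquad\dot B_n=p_{n+1}q_n-p_nq_{n-1}.
\end{align}
For $l=1$ the remaining equations are
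\begin{align*}
\dot p_n=p_{n+1}+B_np_n-A_np_{n-1},\qquad\dot q_n=-q_{n-1}-B_nq_n+A_{n+1}q_{n+1}.
\end{align*}
The substitution $\hat B_n=p_nq_n-B_n$, $\hat C_n=-p_{n+1}/p_n$, $C_n=-A_{n+1}q_{n+1}/q_n$ turns this system into the five equations of \cite{CLTY}. Theorem \ref{main} then reduces to \cite[Theorem 3.5]{CLTY}.

For $l=2$, put $w_n=\dot\sigma_n^{00}$. By \eqref{lat1}, $w_n=\sigma_n^{10}+\sigma_n^{01}-(\sigma_n^{00})^2$. Eliminating $p^1$ and $q^1$ completes \eqref{AB} by
\begin{align*}
\ddot p_n+2w_np_n&=p_{n+1}+B_np_n+A_np_{n-1},\\
\ddot q_n+2w_{n+1}q_n&=q_{n-1}+B_nq_n+A_{n+1}q_{n+1},\\
w_{n+1}-w_n&=\p_t(p_nq_n),\qquad w_0=0 .
\end{align*}
The matrix integrals solve this system with $w_n=\p_t^2\log\tau_n$.

\subsection{Irrational parameters}
We say that the partition functions are \emph{generated by a finite lattice} if the following holds. There are integers $d,r$ and smooth maps $\Phi_n,\Psi_n$, defined on open sets and independent of the measures, such that for every admissible pair of measures there are functions $u_n(t)\in\R^d$ with
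\begin{align}\label{finite}
\dot u_n=\Phi_n(t,u_0,\dots,u_{n+r}),\qquad\tau_n=\Psi_n(t,u_0,\dots,u_{n+r}),\qquad n\ge0 .
\end{align}
The maps may depend arbitrarily on $n$, on $t$ and on all sites to the left. No integrability is required.

\begin{theorem}\label{nogo}
The partition functions are generated by a finite lattice if and only if $\tq$ and $\tw$ are rational.

More precisely, let $\tq$ be irrational, and fix $\tw$, $\mu_2$, $t_0$ and $N\ge1$. Let $\mu_1$ range over the measures $\rho(x)dx$ on $[1,2]$, with $\rho$ a polynomial positive there. Then the points
\begin{align}\label{jet}
\big(\p_t^k\tau_n(t_0)\big)_{1\le n\le N,\ 0\le k\le N}
\end{align}
cover a non-empty open subset of $\R^{N(N+1)}$. In particular, the $\tau_n$ and their derivatives satisfy no non-trivial polynomial relation valid for all measures.
\end{theorem}
\begin{proof}
For rational exponents, take \eqref{lat} together with $\dot h_n=h_np_nq_n$ and $\tau_n=h_0\cdots h_{n-1}$. This has the form \eqref{finite} with $r=\max(K_1,K_2)$.

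Let $\tq$ be irrational. The case of irrational $\tw$ is symmetric. Since $\dot m=\alpha\beta$ and $\beta$ is fixed, the point \eqref{jet} is a smooth function of the numbers
\begin{align}\label{data}
m_{ij}(t_0),\qquad\p_t^k\alpha_i(t_0),\qquad0\le i,j,k<N .
\end{align}
These are the integrals of $e^{t_0x}\rho(x)$ over $[1,2]$ against the functions $x^{i\tq}F_{y^{j\tw}}$ and $x^{i\tq+k}$, where $F$ is formed with $e^{t_0y}d\mu_2$.

A non-trivial linear combination of these functions has the form $\sum_ix^{i\tq}(\rho_i+F_{\vp_i})$ with $\rho_i\in\R[x]$ and $\vp_i\in\cQ$. By Lemma \ref{zeros} and the irrationality of $\tq$, one summand dominates at infinity. By analyticity, the functions are therefore linearly independent on $[1,2]$. So the linear map from polynomials $\rho$ to the numbers \eqref{data} is onto. It is already onto on some finite-dimensional space of polynomials containing $1$. Hence positive $\rho$ realise a whole neighbourhood of the data belonging to $\rho=1$.

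In this neighbourhood, vary only $v_{n,0}=m_{nn}(t_0)$ and $v_{n,k}=\p_t^{k-1}\alpha_n(t_0)$, for $0\le n<N$ and $1\le k\le N$. We have $h_n=\sum_{j\le n}c_{nj}m_{nj}$, where the coefficients $c_{nj}$ of $Q_n$ depend only on rows $0,\dots,n-1$ of $m$, and $c_{nn}=1$. Thus $\p_t^kh_n(t_0)$ depends on $v_{n',k'}$ only if $(n',k')\le(n,k)$ lexicographically. Its derivative with respect to $v_{n,k}$ is $1$ for $k=0$. For $k\ge1$ it is $\sum_jc_{nj}\beta_j=h_nq_n$, which is positive by Lemma \ref{pqint}.

The Jacobian matrix is therefore triangular and non-singular, so the points $(\p_t^kh_n(t_0))$ cover an open set. The relations $\tau_{n+1}=h_n\tau_n$ define a diffeomorphism from these points to the points \eqref{jet}. This proves the second assertion.

If \eqref{finite} held, repeated differentiation would express \eqref{jet} as a smooth function of $u_0(t_0),\dots,u_{N+(N+1)r}(t_0)$. These are $d(r+1)(N+1)$ real variables. For $N>d(r+1)$ the image of such a function has measure zero in $\R^{N(N+1)}$, a contradiction.
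\end{proof}

One more continuous variable removes the obstruction. The next statement is a standard consequence of the squared eigenfunction flow (cf.\ \cite{CH}), included to show that Theorem \ref{nogo} does not extend to $2+1$ dimensions.

\begin{proposition}
Let $\tq,\tw>0$ be arbitrary, and multiply $d\mu_1$ further by $\exp(sx^\tq)$, $s<0$. Then the matrix integrals $p_n,q_n$ of \eqref{pqZ} and $b_n=\p_s\log h_n$ satisfy
\begin{align*}
\p_sp_n=p_{n+1}+b_np_n,\qquad\p_sq_n=-q_{n-1}-b_nq_n,\qquad\p_tb_n=p_{n+1}q_n-p_nq_{n-1}.
\end{align*}
\end{proposition}
\begin{proof}
We have $\p_sm=\Lambda m$, $\p_s\alpha=\Lambda\alpha$ and $\p_s\beta=0$. With $L=S\Lambda S^{-1}$, differentiating $SmT=I$ gives $\p_sS=-L_-S$ and $\p_sT=-TL_+$. Hence $L_+=\Lambda+\operatorname{diag}(b_n)$, $\p_sp=L_+p$ and $\p_sq=-qL_+$. Finally, $\p_tb_n=\p_s(p_nq_n)$ by \eqref{ST}.
\end{proof}

\section{Concluding remarks}\label{end}
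Rationality of both exponents is the exact condition for the two-parameter model to have a banded spectral problem, and also for its partition functions to be generated by a finite lattice. Three questions are not settled here. First, Theorem \ref{class} concerns spectral problems, in which $\lambda$ does not depend on $n$, and it does not exclude recurrences with arbitrary $n$-dependent polynomial coefficients. Second, we have proved that the recurrence \eqref{rec} is shortest, but not that the number of fields in \eqref{lat} is minimal. Third, \cite{CLTY} asks for a $\theta$-deformed Toda lattice of BKP type. The specialisation $\tq=\tw$, $d\mu_2=y\,d\mu_1$ of Theorem \ref{main} is a natural starting point for rational exponents, but its Pfaffian form remains to be worked out.

\end{document}
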